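\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\sub}{\subseteq}
\newcommand{\ra}{\Rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[POWER SERIES RINGS THAT ARE PVMD'S]{POWER SERIES RINGS THAT ARE PR\"UFER $v$-MULTIPLICATION DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $D$ be an integral domain. Two nonzero elements $a,b$ of $D$ need not have a greatest common divisor, but the divisorial ideal $(aD+bD)_v$ is a good substitute whenever it is $t$-invertible. The domains in which this always happens are the Pr\"ufer $v$-multiplication domains (PVMD's). They include the Krull, GCD and Pr\"ufer domains. El Baghdadi, Gabelli and Zafrullah \cite{EGZ} extended to them the theory of unique representation domains (URD's) begun in \cite{ZURD}, and they proved that $D[X]$ is a PVMD and a URD exactly when $D$ is \cite[Corollary 3.5]{EGZ}. This rests on the classical fact that $D[X]$ is a PVMD if and only if $D$ is. For power series the corresponding fact has been missing:
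\begin{center}
\emph{For which domains $D$ is $D[[X]]$ a PVMD?}
\end{center}

If $D$ is a Krull domain, then so is $D[[X]]$. We have found no other positive answer on record, and the known results point towards the Krull case. Ohm \cite{Ohm} showed that $V[[X]]$ is not integrally closed when $V$ is a valuation domain of rank greater than one. Anderson, Kang and Park \cite{AKP} showed that $V[[X]]$ can be a GCD domain only if the value group of $V$ is $\mb Z$ or $\mb R$. Paran and Temkin \cite{PT}, solving a problem of Jarden, proved that Ribenboim's generalized Krull property passes from $D$ to $D[[X]]$ only if $D$ is Krull; see also \cite{GKT}. The work closest to ours is that of Anderson, Anderson and Zafrullah \cite{AAZ}. They studied what is forced on $D$ when $D[[X]]$ is a PVMD or a $v$-domain, obtained complete integral closure under additional hypotheses, and answered a question of El Baghdadi and Kim in the negative. They did not decide whether $D$ must itself be a PVMD. For recent work on completely integrally closed PVMD's see \cite{KT}.

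The purpose of this paper is to show that power series rings are PVMD's far more often than these results suggest. Apart from a restriction on cardinality, complete integral closure is all that is needed. In particular:
\begin{itemize}
\item[(a)] \emph{If $D$ is countable, then $D[[X]]$ is a PVMD if and only if $D$ is completely integrally closed.}
\item[(b)] \emph{An arbitrary domain $D$ is completely integrally closed if and only if its power series ring in sufficiently many indeterminates is a PVMD.}
\end{itemize}
One indeterminate is also enough for every rank one valuation domain, for every generalized Krull domain in the sense of Ribenboim, and for the ring of entire functions. It follows from (a) that $D[[X]]$ can be a PVMD when $D$ is not.

We now fix the terminology. Let $T$ be a domain and $A$ a nonzero fractional ideal of $T$. We write $A^{-1}=(T:A)$ and $A_v=(A^{-1})^{-1}$, and $A$ is divisorial if $A=A_v$. The word ``ideal'' by itself means integral ideal. We say that $A$ is $v$-invertible if $(AA^{-1})_v=T$, and $t$-invertible if $(BC)_v=T$ for some finitely generated $B\sub A$ and $C\sub A^{-1}$. In the latter case $B_v=A_v$. The domain $T$ is a $v$-domain (respectively, a PVMD) if its nonzero finitely generated ideals are $v$-invertible (respectively, $t$-invertible). A $v$-domain is integrally closed. The domain $T$ is completely integrally closed if and only if $(A:A)=T$ for all $A$, if and only if every $A$ is $v$-invertible. The Krull domains are the completely integrally closed domains with the ascending chain condition on divisorial ideals. They are also the domains in which every nonzero ideal is $t$-invertible. Our general reference is \cite{Gi}.

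For an infinite cardinal $\kappa$, we call $T$ a \emph{$\kappa$-Mori domain} if every nonzero ideal $A$ contains an ideal $B$, generated by at most $\kappa$ elements, with $B_v=A_v$. Asking for a finitely generated $B$ gives the usual Mori domains. Any domain of cardinality at most $\kappa$ is $\kappa$-Mori.

Throughout, $D$ is a domain with quotient field $K\neq D$, and $\X$ is a nonempty set of indeterminates. We put
$$R=D[[\X]],\qquad \kappa=\max(|\X|,\aleph_0).$$
Thus $\kappa$ is the number of monomials in $\X$. When $\X$ is infinite, $R$ is the full ring of all formal sums of monomials with coefficients in $D$. It is the inverse limit of the rings $D[[\X_0]]$, with $\X_0\sub\X$ finite, under the maps that set indeterminates equal to zero. Nothing is lost by excluding fields, because $R$ is a Krull domain whenever $D$ is \cite{GiPS}. The reader interested in $D[[X]]$ may take $\X=\{X\}$ and $\kappa=\aleph_0$ everywhere.

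The coefficient of a monomial $m$ in a series $f$ is written $[m]f$. If $I$ is a fractional ideal of $D$, then $I[[\X]]$ is the set of series with all coefficients in $I$. The content $c(A)$ of a subset $A$ of $R$ is the ideal of $D$ generated by the coefficients of its elements. A nonzero ideal $A$ of $R$ is \emph{primitive} if $c(A)_v=D$. We give $R$ the topology of coefficientwise convergence, with $D$ discrete; for finite $\X$ this is the $(\X)$-adic topology. A family of series is summable if each monomial occurs in only finitely many of its members. A closed ideal contains the sum of each summable family of its elements.

In Section 1 we prove the main theorem: $D$ is completely integrally closed and $\kappa$-Mori if and only if every nonzero closed ideal of $R$ is $t$-invertible. In that case $R$ is a PVMD and, as in a Krull domain, each divisorial ideal is the $v$-closure of two elements. We also show that $R$ is never a PVMD unless $D$ is completely integrally closed.

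In Section 2 we return to unique representation. We prove that $R$ is a PVMD and a URD only when $D$ is Krull, and we describe an infinite unique representation that holds for every completely integrally closed $D$.

Section 3 contains examples. They show that the bound $\kappa$ cannot be raised for any $\X$. We finish by determining the valuation domains $V$ for which $V[[X]]$ is a GCD domain.

\section{From complete integral closure to PVMD's}

This section is devoted to the following two theorems.

\begin{thm}\label{A} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is completely integrally closed and $\kappa$-Mori;
\item[(ii)] Every nonzero closed ideal of $R=D[[\X]]$ is $t$-invertible.
\end{itemize}
When they hold, $R$ is a PVMD, and every nonzero closed ideal $A$ of $R$ contains elements $f,g$ such that $A_v=(fR+gR)_v$. This applies in particular to every divisorial ideal of $R$.
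\end{thm}

\begin{thm}\label{B} The ring $D[[\X]]$ is a $v$-domain if and only if $D$ is completely integrally closed. If $D$ is $\kappa$-Mori, these conditions hold if and only if $D[[\X]]$ is a PVMD.
\end{thm}

The elements $g$ and $f$ of Theorem \ref{A} will both be infinite sums. We first choose $g$ so that it carries the whole content of $A$. The part of the divisor of $g$ that does not come from $A$ then has a squarefree support. We cut this support into disjoint pieces, treat each piece by a separate element of $A$, and add these elements to obtain $f$.

We shall use the following facts about a completely integrally closed domain $T$. For (I) and (II) see \cite[Section 34]{Gi} and \cite[Chapter XIII]{Bi}.

\begin{enumerate}
\item[(I)] The divisorial fractional ideals of $T$ form a lattice-ordered group. We write it additively and denote by $\dv A$ the element corresponding to $A_v$. Thus $\dv AB=\dv A+\dv B$, and $\dv A\le\dv B$ means $B\sub A_v$. Bounded families have infima and suprema, given by $\inf\dv A_i=\dv\sum A_i$ and $\sup\dv A_i=\dv\bigcap (A_i)_v$. If $\alpha\ge0$ and the multiples $n\alpha$ are bounded above, then $\alpha=0$.

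\item[(II)] We have $\alpha\wedge\sup\beta_i=\sup(\alpha\wedge\beta_i)$. Divisors $\alpha,\beta\ge 0$ are called disjoint if $\alpha\wedge\beta=0$. In that case $\alpha+\beta=\alpha\vee\beta$, and $\alpha\wedge(\beta+\gamma)=\alpha\wedge\gamma$ for all $\gamma\ge0$. If $0\le\alpha\le\beta_1+\dots+\beta_n$ with all $\beta_i\ge0$, then $\alpha=\alpha_1+\dots+\alpha_n$ with $0\le\alpha_i\le\beta_i$.

\item[(III)] If a nonzero prime ideal $Q$ lies in a proper divisorial ideal $A$, then $Q=A$. (We have $QA^{-1}\sub T$ and $A(QA^{-1})\sub Q$. If $A\ne Q$, then $QA^{-1}\sub Q$, which gives $A^{-1}=T$.)

\item[(IV)] If $T$ is also $\kappa$-Mori, then a bounded family of divisors has a subfamily with at most $\kappa$ members and the same infimum, by the formula in (I). Changing signs gives the same for suprema. It follows from (II) that a bounded family of nonzero, pairwise disjoint divisors has at most $\kappa$ members.
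\end{enumerate}

The first lemma is standard; for one indeterminate see \cite{DH} and \cite[Section 13]{Gi}.

\begin{lemma}\label{ext}
\begin{itemize}
\item[(1)] If $I$ is a nonzero fractional ideal of $D$, then $(IR)^{-1}=(I[[\X]])^{-1}=I^{-1}[[\X]]$ and $(IR)_v=(I[[\X]])_v=I_v[[\X]]$. Hence $c(A_v)_v=c(A)_v$ for every nonzero ideal $A$ of $R$.
\item[(2)] If $D$ is completely integrally closed, then so is $R$.
\end{itemize}
\end{lemma}

\begin{proof} (1). If $zI\sub R$, then $z$ is a series over $K$ with coefficients in $I^{-1}$. Conversely, $I^{-1}[[\X]]\cdot I[[\X]]\sub R$. This gives the formula for the inverses, and applying it twice gives the formula for the $v$-closures. The last assertion follows from $A_v\sub c(A)_v[[\X]]$.

(2). This is classical for finite $\X$. In general, let $d,g,h\in R$ with $dg\neq0$ and $d(h/g)^n\in R$ for all $n$. For all sufficiently large finite $\X_0\sub\X$, the images of $d$ and $g$ in $D[[\X_0]]$ are nonzero, so the image of $g$ divides that of $h$. The quotients are compatible and define an element of $R$ equal to $h/g$.
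\end{proof}

Call a $K$-linear form on $K[[\X]]$ \emph{finite} if it is a linear combination of finitely many of the forms $[m]$.

\begin{lemma}\label{closed} For each $z$ in the quotient field of $R$ there is a set $\mc L_z$ of finite forms such that, for $x\in R$,
$$zx\in R\iff \ell(x)\in D\ \text{ for all }\ell\in\mc L_z.$$
Consequently every divisorial ideal of $R$ is closed.
\end{lemma}

\begin{proof} Write $z=h/g$ with $g,h\in R$. Let $W$ be the space of finite forms, so that $K[[\X]]$ is the dual space of $W$. A monomial has finitely many divisors, so $(g^*\ell)(y)=\ell(gy)$ defines a linear map $g^*\colon W\to W$. Its transpose is multiplication by $g$, which is injective. Hence $g^*$ is surjective. Moreover the image $gK[[\X]]$ of the transpose is the annihilator of $\ker g^*$. Since $\ker g^*$ is a $K$-space and $D\neq K$, a series $y$ lies in this annihilator if and only if $\ell(y)\in D$ for all $\ell\in\ker g^*$.

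For each monomial $m$ choose $\ell_m\in W$ with $g^*\ell_m=[m]$. Then $y\in gR$ if and only if all the $\ell_m$ and all the forms in $\ker g^*$ send $y$ into $D$. Composing these forms with multiplication by $h$ gives $\mc L_z$.

A divisorial ideal $A$ is defined in $R$ by the conditions $zx\in R$, for $z\in A^{-1}$. It is closed because each condition $\ell(x)\in D$ involves only finitely many coefficients.
\end{proof}

\begin{lemma}\label{mori} If $D$ is completely integrally closed and $\kappa$-Mori, then $R$ is $\kappa$-Mori.
\end{lemma}

\begin{proof} We claim that any $D$-submodule $M$ of $D^n$ has a submodule $M'$, generated by at most $\kappa$ elements, such that each $K$-linear form $\ell$ with $\ell(M')\sub D$ satisfies $\ell(M)\sub D$. We may assume that $M\neq0$ and, after projecting onto suitable coordinates, that $M$ spans $K^n$. Let $\Delta(M)$ be the ideal generated by the determinants $\det(u_1,\dots,u_n)$ with $u_i\in M$. As $D$ is $\kappa$-Mori, we can choose $M'$ with at most $\kappa$ generators so that $\Delta(M')_v=\Delta(M)_v$. For $u\in M$ and $u_i\in M'$, Cramer's rule gives
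$$\det(u_1,\dots,u_n)\,u=\sum_i\det(u_1,\dots,u_{i-1},u,u_{i+1},\dots,u_n)\,u_i .$$
If $\ell(M')\sub D$, we obtain $\ell(u)\Delta(M')\sub\Delta(M)$. Hence $\ell(u)\Delta(M)_v\sub\Delta(M)_v$ and $\ell(u)\in D$. This proves the claim.

Let $A$ be a nonzero ideal of $R$. For each finite set $S$ of monomials, let $M_S$ be the image of $A$ in $D^S$ under $x\mapsto([m]x)_{m\in S}$, and lift the generators of $M_S'$ to $A$. There are $\kappa$ sets $S$, so the ideal $B\sub A$ generated by all the lifts has at most $\kappa$ generators. Let $z\in B^{-1}$. Each $\ell\in\mc L_z$ factors through some $K^S$ and maps $M'_S$ into $D$. It therefore maps $A$ into $D$. By Lemma \ref{closed}, $z\in A^{-1}$. Thus $B_v=A_v$.
\end{proof}

Countably many elements of $D$ can always be made the coefficients of one series, a device that goes with the content formulas of Anderson and Kang \cite{AK}. In the next lemma the series has to stay inside a given ideal, and we must prevent cancellation among its terms.

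\begin{lemma}\label{content} Let $D$ be completely integrally closed and $\kappa$-Mori, let $A$ be a nonzero closed ideal of $R$, and let $X\in\X$. Let $d$ be the largest integer with $A\sub X^dR$. Then there is $g\in A\sm X^{d+1}R$ such that $c(g)_v=c(A)_v$.
\end{lemma}

\begin{proof} We first find $x_1,x_2,\ldots\in A$ with $(\sum_n c(x_n))_v=c(A)_v$. There are elements $y_j\in A$ and monomials $m_j$, indexed by a set $J$ with $|J|\le\kappa$, such that the coefficients $[m_j]y_j$ generate an ideal with $v$-closure $c(A)_v$. If $\kappa=\aleph_0$, we take the $y_j$ themselves. Otherwise, partition $\X$ into sets $\X_1,\X_2,\dots$ of cardinality $\kappa$. Let $J_n$ be the set of those $j$ for which $m_j$ involves no member of $\X_n$. Then $J=\bigcup J_n$. For fixed $n$, choose distinct $Y_j\in\X_n$, for $j\in J_n$, and put $x_n=\sum_{j\in J_n}Y_jy_j\in A$. We have $[Y_jm_j]x_n=[m_j]y_j$ for all $j\in J_n$, as required.

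Choose also $x_0\in A\sm X^{d+1}R$ and set $F(Z)=\sum_{n\ge0}x_nZ^n$, where $Z$ is a new indeterminate. Let $\Lambda$ be the set of series in $XR$ whose coefficients are all $0$ or $1$. It has cardinality $2^\kappa$. For $\lambda\in\Lambda$ we have $F(\lambda)\in A$ and $F(\lambda)\equiv x_0\pmod{X^{d+1}R}$. The series $F(\lambda)$ thus share a nonzero coefficient, so the divisors
$$e(\lambda)=\dv c(F(\lambda))$$
of $D$ form a bounded family. Let $I_k$ be the ideal generated by the coefficients $[m]x_n$ with $n+\deg_X m<k$. It is nonzero for $k>d$. We claim that
\begin{equation}\label{meet}
e(\lambda_1)\wedge\dots\wedge e(\lambda_k)\le\dv I_k
\end{equation}
whenever $k>d$ and $\lambda_1,\dots,\lambda_k\in\Lambda$ are distinct.

To see this, put $I=\sum_i c(F(\lambda_i))$. We may assume $I\ne D$. Over the ring $\bar R=(D/I)[[\X]]$, the image $\bar F$ of $F$ vanishes at each $\lambda_i$. For $i\neq j$ the nonzero coefficients of $\lambda_i-\lambda_j$ are $\pm1$. So $\lambda_i-\lambda_j$ is not a zero divisor in $\bar R$, as one sees by passing to finitely many indeterminates and comparing lexicographically lowest terms. Since $\bar R$ is $X$-adically complete and $\lambda_i\in X\bar R$, we can divide $\bar F$ successively by $Z-\lambda_1,\dots,Z-\lambda_k$ in $\bar R[[Z]]$. Hence $\bar F\in(X,Z)^k\bar R[[Z]]$. This says that $I_k\sub I$, which proves \eqref{meet}.

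By (IV) we can choose, one after another, pairwise disjoint subsets $\Lambda_1,\Lambda_2,\dots$ of $\Lambda$, each of cardinality at most $\kappa$, such that
$$\sup\{e(\lambda):\lambda\in\Lambda_i\}=\sup\{e(\lambda):\lambda\in\Lambda\sm(\Lambda_1\cup\dots\cup\Lambda_{i-1})\}.$$
As $2^\kappa>\kappa$, some $\mu\in\Lambda$ lies in none of them. For every $k>d$, (II) and \eqref{meet} give
$$e(\mu)\le\bigwedge_{i=1}^k\ \sup_{\lambda\in\Lambda_i}e(\lambda)=\sup_{\lambda_1\in\Lambda_1,\dots,\lambda_k\in\Lambda_k}\ \bigwedge_{i=1}^k e(\lambda_i)\le\dv I_k .$$
Thus $c(F(\mu))_v$ contains every coefficient of every $x_n$, and we may take $g=F(\mu)$.
\end{proof}

In a nondiscrete rank one valuation domain, the radical of any nonzero ideal has trivial $v$-closure. Part (3) of the next lemma shows that primitive divisorial ideals of $R$ never behave in this way. The use of Taylor automorphisms in its proof is in the spirit of Seidenberg \cite{Se}.

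\begin{lemma}\label{radical} Let $D$ be completely integrally closed.
\begin{itemize}
\item[(1)] If $N$ is a nonzero radical ideal of $R$, then $N_v$ is a radical ideal.
\item[(2)] If $\rho$ is the divisor of a radical divisorial ideal of $R$ and $0\le\sigma\le\rho$, then $\sigma\wedge(\rho-\sigma)=0$.
\item[(3)] If $E$ is a primitive divisorial ideal of $R$ and $(\rad E)_v=R$, then $E=R$.
\end{itemize}
\end{lemma}

\begin{proof} Recall that $R$ is completely integrally closed (Lemma \ref{ext}).

(1). Let $r\in R$ with $r^2\in N_v$. For $s\in NN^{-1}$ we have $r^2s\in N$, hence $(rs)^2\in N$ and $rs\in N$. Thus $r\in r(NN^{-1})_v\sub N_v$.

(2). Let $\rho=\dv P$ with $P$ radical and divisorial, and put $\beta=\sigma\wedge(\rho-\sigma)$. Then $2\beta\le\rho$, so the divisorial ideal $B$ with divisor $\rho-\beta$ satisfies $B^2\sub P$. Hence $B\sub P$ and $\beta=0$.

(3). Put $N=\rad E$ and fix $X\in\X$. The Hasse derivatives $\partial_i\colon R\to R$ with respect to $X$ are defined by $f|_{X\mapsto X+Z}=\sum_i(\partial_if)Z^i$. Let $0\ne r\in N$. The ring homomorphism
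$$\tau(f)=\sum_{i\ge0}r^i(\partial_if)Z^i\qquad(f\in R)$$
extends $Z$-adically to an endomorphism of $R[[Z]]$ fixing $Z$. It is the identity modulo $Z$, so it is an automorphism.

Say that a divisorial ideal $B$ of $R$ is stable if $\tau(B)\sub B[[Z]]$. This is certainly so if $r\in B$. Suppose that $B$ and $B'$ are stable and let $C=(BB')_v$. Then $\tau(BB'R[[Z]])\sub C[[Z]]$. Take $v$-closures in $R[[Z]]$ and use Lemma \ref{ext}(1) with $R$ as the coefficient ring. We get $\tau(C[[Z]])\sub C[[Z]]$, so $C$ is stable. Now $0\le\dv E\le n\dv r$ for some $n$. By (II), $E$ is the $v$-closure of a product of $n$ divisorial ideals containing $r$. Hence $E$ is stable. We have shown that
$$r^i\partial_if\in E\qquad\text{for all } r\in N,\ f\in E,\ i\ge1 .$$

Let $f\in E$, $z\in E^{-1}$ and $y=z\partial_if$. For $r_1,\dots,r_i\in N$ we have $(yr_1\cdots r_i)^i=\prod_j yr_j^i\in R$. As $R$ is integrally closed, $yN^i\sub R$. But $(N^i)_v=R$, so $y\in R$. Thus $\partial_iE\sub E$, for all $i$ and for every choice of $X$.

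Since $E$ is closed, it contains with each $f$ the series $f|_{X=0}=\sum_i(-X)^i\partial_if$. We may therefore set any finite number of indeterminates equal to zero and, passing to the limit, we find that $E$ contains the constant term of $f$. Each coefficient of $f$ is the constant term of an iterated Hasse derivative of $f$. Hence $c(E)\sub E$, and $E\supseteq(c(E)R)_v=c(E)_v[[\X]]=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (i). By Lemmas \ref{ext} and \ref{mori}, the facts (I)--(IV) apply to $R$. Let $A$ be a nonzero closed ideal of $R$. Fix $X\in\X$, take $d$ and $g$ as in Lemma \ref{content}, and put
$$E=gA^{-1},\qquad P=(\rad E)_v,\qquad \alpha=\dv A,\qquad\rho=\dv P .$$
Then $E$ is a divisorial ideal containing $g$, and $P$ is radical by Lemma \ref{radical}(1). From
$$g\in(EA)_v\sub(c(E)c(A))_v[[\X]]$$
we get $\dv c(A)=\dv c(g)\ge\dv c(E)+\dv c(A)$. So $E$ is primitive.

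Each $Y\in\X$ is a prime element of $R$. By (III), $\dv Y$ is disjoint from $\dv E$, and hence from $\rho$, unless $E\sub YR$. The latter forces $Y$ to divide $g$, so it happens for only finitely many $Y$. It does not happen for $Y=X$, since otherwise $g\in(EA)_v\sub X^{d+1}R$. Consequently the set $\mc M$ of monomials whose divisors are disjoint from $\rho$ has cardinality $\kappa$.

For $y\in A$ define
$$\sigma(y)=\alpha+\rho-\dv(yR+PA).$$
Thus $\sigma(0)=0$, and $\sigma(y)=\rho-\bigl(\rho\wedge(\dv y-\alpha)\bigr)$ for $y\neq 0$. We have $0\le\sigma(y)\le\rho$, and $\sigma(my)=\sigma(y)$ for $m\in\mc M$, by (II). For $0\le\beta\le\rho$, the set
$$A_\beta=\{y\in A:\sigma(y)\le\beta\}$$
is the intersection of $A$ with the divisorial ideal of divisor $\alpha+\rho-\beta$. It is therefore a closed ideal.

By Zorn's lemma there is a subset $\mc Y$ of $A$ that is maximal with the property that the divisors $\sigma(y)$, $y\in\mc Y$, are nonzero and pairwise disjoint. Let $\sigma_0$ be their supremum, with $\sigma_0=0$ if $\mc Y$ is empty. We claim that $\sigma_0=\rho$. If not, let $B$ be the divisorial ideal with divisor $\sigma_0$. Since $\dv AB=\alpha+\sigma_0$, the ideal $AB$ lies in $A_{\rho-\sigma_0}$ but not in $A_0$. So some $y\in A$ satisfies $0\ne\sigma(y)\le\rho-\sigma_0$. By Lemma \ref{radical}(2), $\sigma(y)$ is disjoint from $\sigma_0$, contrary to the maximality of $\mc Y$.

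By (IV), $|\mc Y|\le\kappa$. Choose distinct monomials $m_y\in\mc M$, for $y\in\mc Y$. The family $(m_yy)$ is summable, and we set
$$f=\sum_{y\in\mc Y}m_yy\in A .$$
Fix $y\in\mc Y$. Every other term of the sum lies in the closed ideal $A_{\rho-\sigma(y)}$, hence so does $f-m_yy$. It follows that
$$\sigma(y)=\sigma(m_yy)\le\sigma(f)\vee(\rho-\sigma(y)).$$
Taking the meet with $\sigma(y)$ and using Lemma \ref{radical}(2), we obtain $\sigma(y)\le\sigma(f)$. Therefore $\sigma(f)=\rho$, which means that $(fA^{-1}+P)_v=R$.

The divisorial ideal $E'=(fA^{-1}+gA^{-1})_v$ contains $E$, so it is primitive. The ideal $(\rad E')_v$ contains $fA^{-1}+P$, so it equals $R$. By Lemma \ref{radical}(3), $E'=R$. That is, $(fR+gR)_v=A_v$.

By Lemma \ref{closed} this applies to all divisorial ideals, and after scaling to all divisorial fractional ideals. So for any nonzero ideal $B$ of $R$ there is a two-generated $C\sub B^{-1}$ with $(BC)_v=(BB^{-1})_v=R$. Taking $B$ finitely generated shows that $R$ is a PVMD. Taking $B=fR+gR\sub A$, for which $B^{-1}=A^{-1}$, shows that $A$ is $t$-invertible.

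Conversely, assume (ii). By Lemma \ref{closed} every divisorial ideal of $R$ is $v$-invertible. So $R$ is completely integrally closed, and so is $D=R\cap K$. Let $I$ be a nonzero ideal of $D$. The closed ideal $I[[\X]]$ is $t$-invertible, so it has the same $v$-closure as the ideal generated by finitely many of its elements. Their coefficients, at most $\kappa$ in number, generate an ideal $I'\sub I$ with $I[[\X]]\sub I'_v[[\X]]$. Hence $I'_v=I_v$, and $D$ is $\kappa$-Mori.
\end{proof}

The next proof adapts the classical use of a quadratic equation to test the integral closure of $D[[X]]$ (see \cite{Ohm,Se}).

\begin{proof}[Proof of Theorem \ref{B}]
In view of Lemma \ref{ext}(2) and Theorem \ref{A}, it remains to show that $D$ is completely integrally closed when $R$ is a $v$-domain. Let $u\in K$ and $0\neq a\in D$ be such that $au^n\in D$ for all $n$, and put $I=D+uD$. Fix $X\in\X$ and let
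$$w=uX+u^2X^2+2u^3X^3+\cdots$$
be the solution of $w=uX+w^2$ in $XK[[X]]$. Its $n$th coefficient is an integer multiple of $u^n$. So $aw\in R$, and $w$ lies in the quotient field of $R$. For $b\in I^{-1}$ the equation
$$(bw)^2-b(bw)+b(bu)X=0$$
shows that $bw$ is integral over $R$. Hence $bw\in R$, and in particular $bu^2\in D$. Thus $uI^{-1}\sub I^{-1}$, and Lemma \ref{ext}(1) gives $u(IR)^{-1}\sub(IR)^{-1}$. Multiplying by the $v$-invertible fractional ideal $IR$ and taking $v$-closures, we get $u\in R\cap K=D$.
\end{proof}

We can now record the two statements announced in the introduction.

\begin{cor}\label{countable} Let $D$ be an $\aleph_0$-Mori domain, for instance a countable domain. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is completely integrally closed;
\item[(ii)] $D[[X]]$ is a PVMD;
\item[(iii)] $D[[\X]]$ is a PVMD for every nonempty set $\X$.
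\end{itemize}
\end{cor}

\begin{cor}\label{large} The following conditions are equivalent for any domain $D$:
\begin{itemize}
\item[(i)] $D$ is completely integrally closed;
\item[(ii)] $D[[\X]]$ is a PVMD for some nonempty set $\X$;
\item[(iii)] $D[[\X]]$ is a PVMD whenever $|\X|\ge|D|$.
\end{itemize}
\end{cor}

\section{Unique representation in power series rings}

Following \cite{EGZ}, a packet is a $t$-invertible $t$-ideal with prime radical. A domain is a URD if each proper $t$-invertible $t$-ideal is, in a unique way, a $t$-product of finitely many pairwise $t$-comaximal packets. All we need is that a PVMD is a URD if and only if each nonzero principal ideal has finitely many minimal primes \cite[Theorem 1.9]{EGZ}. We show that, among the PVMD's of Section 1, only the Krull domains have this property. No hypothesis on cardinality is made in this section.

\begin{thm}\label{URD} The following conditions are equivalent:
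\begin{itemize}
\item[(i)] $D$ is a Krull domain;
\item[(ii)] $D[[\X]]$ is a PVMD and a URD;
\item[(iii)] $D[[\X]]$ is a $v$-domain in which each nonzero principal ideal has finitely many minimal primes.
\end{itemize}
\end{thm}

\begin{proof} (i) $\ra$ (ii) $\ra$ (iii) follow from \cite{GiPS} and the criterion just quoted.

(iii) $\ra$ (i). By Theorem \ref{B} and Lemma \ref{ext}, $D$ and $R$ are completely integrally closed. If $D$ is not Krull, it has a strictly ascending chain $I_1\subsetneq I_2\subsetneq\cdots$ of divisorial ideals. Choose $0\neq a\in I_1$ and $b_n\in(I_{n+1}I_n^{-1})_v\sm D$. Put $C_n=(D+b_nD)^{-1}$. Then $0<\dv C_n\le\dv I_n-\dv I_{n+1}$, so every finite sum of the $\dv C_n$ over distinct indices is at most $\dv a$. Fix $X\in\X$ and set
$$f=a\prod_{n\ge1}(1-b_nX^n),\qquad E_n=(1-b_nX^n)\,C_n[[\X]].$$
Each $E_n$ is a divisorial ideal of $R$. It is proper because its constant terms lie in $C_n$. It is primitive because $c(E_n)\supseteq(D+b_nD)C_n$.

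Let $k\ge0$. Since $\dv b_n\ge-\dv C_n$, all coefficients of $a\prod_{n>k}(1-b_nX^n)$ lie in $(C_1\cdots C_k)_v$. For $k=0$ this says that $f\in R$. In general it gives, by Lemma \ref{ext}(1),
\begin{equation}\label{bound}
\dv E_1+\dots+\dv E_k\le\dv f .
\end{equation}

Let $Q_1,\dots,Q_r$ be the minimal primes of $fR$. The ideal $P_n=(\rad E_n)_v$ is proper by Lemma \ref{radical}(3). It contains $\rad(fR)$, and hence $Q_1\cdots Q_r$. By (II), $\dv P_n$ is not disjoint from some $\dv Q_j$, that is, $(P_n+Q_j)_v\ne R$. By (III), $Q_j$ is then a proper divisorial ideal containing $E_n$. Some index $j$ occurs for infinitely many $n$. For this $j$, \eqref{bound} shows that all multiples of $\dv Q_j$ are bounded by $\dv f$, contrary to (I).
\end{proof}

Rings of Krull type, and generalized Krull domains in the sense of El Baghdadi, are PVMD's and URD's \cite{EGZ}. Ribenboim's generalized Krull domains are rings of Krull type. We thus obtain a common form of results of \cite{AAZ,GKT,PT}.

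\begin{cor} If $D[[\X]]$ is a ring of Krull type, or a generalized Krull domain in either sense, then $D$ is a Krull domain.
\end{cor}

A unique representation does survive if we allow infinitely many factors and replace packets by radical ideals, as in the radical factorizations of \cite{Ol}.

\begin{thm}\label{rep} Let $D$ be completely integrally closed and let $A$ be a divisorial ideal of $R$.
\begin{itemize}
\item[(1)] There are a unique divisorial ideal $I$ of $D$ and a unique primitive divisorial ideal $E$ of $R$ such that $A=(I[[\X]]\,E)_v$.
\item[(2)] There is a unique chain $P_1\sub P_2\sub\cdots$ of radical divisorial ideals of $R$, possibly equal to $R$, such that $E=\bigcap_n(P_1P_2\cdots P_n)_v$.
\end{itemize}
\end{thm}

\begin{proof} (1). If $A=(I[[\X]]E)_v=(IE)_v$ with $E$ primitive, then $c(A)_v=(Ic(E))_v=I$, and so $E=(I^{-1}A)_v$. Conversely, these two formulas define ideals with the required properties.

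(2). Put $E_1=E$, $P_n=(\rad E_n)_v$ and $E_{n+1}=(E_nP_n^{-1})_v$. Both sequences are ascending chains of ideals, and the $P_n$ are radical. With $\rho_n=\dv P_n$ we have
$$\dv E=\rho_1+\dots+\rho_n+\dv E_{n+1}.$$
The ideal $E_\infty=(\bigcup E_n)_v$ is primitive, and the divisor $\rho_\infty$ of its radical is at most each $\rho_n$. So $n\rho_\infty\le\dv E$ for all $n$, and $\rho_\infty=0$. By Lemma \ref{radical}(3), $E_\infty=R$. Hence $\dv E=\sup_n(\rho_1+\dots+\rho_n)$, as claimed.

Let $\rho_1'\ge\rho_2'\ge\cdots$ be the divisors of a second such chain. Its first member is a radical divisorial ideal containing $E$, so $\rho_1'\le\rho_1$. By Lemma \ref{radical}(2), $\rho_1-\rho_1'$ is disjoint from $\rho'_1$. It is then disjoint from every $\rho_n'$, and by (II) from $\dv E$. Since $\rho_1-\rho_1'\le\dv E$, we get $\rho_1=\rho_1'$. We now replace $E$ by $E_2$ and continue by induction.
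\end{proof}

\section{Examples and GCD domains}

Corollary \ref{countable} applies, for instance, to the ring of all algebraic integers and to the ring of integer-valued polynomials on $\mb Z$. The next result covers many uncountable domains.

\begin{prop}\label{character} Suppose that $D$ is an intersection of rank one valuation domains of $K$, and that each nonzero element of $D$ is a nonunit in at most $\kappa$ of them. Then $D$ is completely integrally closed and $\kappa$-Mori. Hence $D[[\X]]$ is a PVMD.
\end{prop}

\begin{proof} Complete integral closure is clear. Let $v_i$ be the valuations, let $I$ be an ideal of $D$ and let $0\neq a\in I$. For each $i$ with $v_i(a)>0$, choose a sequence in $I$ whose values tend to $\inf v_i(I)$. Let $I'$ be generated by $a$ and all these sequences. Then $\inf v_i(I')=\inf v_i(I)$ for every $i$, so $I'$ and $I$ have the same inverse.
\end{proof}

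Thus $D[[X_1,\dots,X_n]]$ is a PVMD when $D$ is the ring of entire functions, or a generalized Krull domain in the sense of Ribenboim. In the counterexamples of \cite{PT} to Jarden's problem, the power series ring is therefore still a PVMD.

We next show that the PVMD property does not descend from $D[[X]]$ to $D$. Completely integrally closed domains that are not PVMD's are well known (see \cite{HO}); here is a countable one that is easy to check.

\begin{ex} Let $U=\mb Q[x,y,z_1^{\pm1},z_2^{\pm1},\dots]$, a UFD. Let $v_i$ be the monomial valuation with $v_i(x)=v_i(y)=v_i(z_i)=1$ and $v_i(z_j)=0$ for $j\neq i$. The domain
$$D=\{u\in U: v_i(u)\ge0\text{ for all }i\}$$
is countable and completely integrally closed, so $D[[X]]$ is a PVMD.

Let $I=xD+yD$. As $x$ and $y$ are coprime in $U$, we have $I^{-1}\sub U$. If $C\sub I^{-1}$ is finitely generated, some $z_i$ occurs in none of its generators. Then $v_i\ge0$ on $C$ and $v_i\ge1$ on $IC$, so $IC\sub z_iD\neq D$. Hence $I$ is not $t$-invertible, and $D$ is not a PVMD.
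\end{ex}

The following example shows that, for every $\X$, the cardinal $\kappa$ in Theorem \ref{B} cannot be replaced by a larger one, even for B\'ezout domains.

\begin{ex}\label{sharp} Let $S$ be an infinite set. Let $G$ be the lattice-ordered group of functions $S\to\mb Z$ that are constant outside a finite set. By the Jaffard--Ohm theorem \cite[Theorem 18.6]{Gi}, $G$ is the group of divisibility of a B\'ezout domain $D$. Evaluation at $s\in S$ defines a discrete valuation $v_s$ of $K$, and $D$ is the intersection of the corresponding valuation rings. In particular $D$ is completely integrally closed. We claim that
\begin{center}
$D[[\X]]$ is a PVMD if and only if $|S|\le\kappa$.
\end{center}

If $|S|\le\kappa$, Proposition \ref{character} applies. Suppose that $|S|>\kappa$. Let $p_s\in D$ correspond to the characteristic function of $\{s\}$. It is a prime element of $D$, hence of $R$. So $v_s$ extends to the $p_s$-adic valuation of the quotient field of $R$. On a series with a common denominator, this valuation is the least value of a coefficient.

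Choose distinct $s_1,s_2,\ldots\in S$, and $a_n\in D$ with $v_{s_n}(a_n)=0$ and $v_s(a_n)=1$ for $s\ne s_n$. Fix $X\in\X$, and put $f=\sum_n a_nX^n$ and $A=a_1R+fR$. Let $z\in A^{-1}$. Then $z\in a_1^{-1}R$, and $v_{s_n}(z)\ge0$ for all $n$, because $v_{s_n}(f)=0$. So the function attached to a nonzero coefficient of $z$ is nonnegative at infinitely many points. It is therefore negative at only finitely many.

Let $C\sub A^{-1}$ be finitely generated. Its generators have at most $\kappa$ coefficients in all. Hence there is $s\in S\sm\{s_1,s_2,\dots\}$ such that $v_s\ge0$ on $C$. As $v_s\ge1$ on $A$, we get $AC\sub p_sR$. Thus $A$ is not $t$-invertible.
\end{ex}

\begin{rem} By Theorem \ref{A}, the $\kappa$-Mori condition is necessary for all nonzero closed ideals of $R$ to be $t$-invertible. We do not claim that it is necessary for $R$ to be a PVMD. When $\X$ is fixed and $D$ is completely integrally closed but not $\kappa$-Mori, Example \ref{sharp} shows that $R$ may fail to be a PVMD, and we have no general criterion.
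\end{rem}

We close with valuation domains. A rank one valuation domain $V$ with quotient field $K$ is almost maximal if every descending sequence of cosets $s_n+a_nV$ in $K$ with $\bigcap a_nV\ne0$ has a common point. Equivalently, the completion of $K$ is spherically complete. In part (2) below, the restriction on the value group is that of \cite{AKP}. The rest of (2) is a counterpart, for $V[[X]]$, of Lazard's theorem on analytic functions with prescribed zeros \cite{La}.

\begin{thm}\label{val} Let $V$ be a valuation domain that is not a field.
\begin{itemize}
\item[(1)] $V[[X]]$ is a PVMD if and only if $V$ has rank one.
\item[(2)] $V[[X]]$ is a GCD domain if and only if $V$ is a DVR, or $V$ is almost maximal with value group $\mb R$.
\end{itemize}
\end{thm}

\begin{proof} (1). The domain $V$ is completely integrally closed if and only if it has rank one. Apply Theorem \ref{B} and Proposition \ref{character}.

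(2). A GCD domain is a PVMD, and $V[[X]]$ is a UFD if $V$ is a DVR. So we may assume that $V$ is the ring of a valuation $\nu$ whose value group is dense in $\mb R$. By Theorem \ref{A}, $R=V[[X]]$ is then a GCD domain if and only if all its divisorial ideals are principal.

Suppose that $V$ is almost maximal with value group $\mb R$, and let $A$ be a divisorial ideal of $R$. After dividing by a power of $X$, we may assume that $A\nsubseteq XR$. Then $\dv A$ and $\dv X$ are disjoint, so $A\cap XR=XA$. Choose $e\in K$ with $\nu(e)=\inf\{\nu(x(0)):x\in A\}$, and put $a(x)=x(0)/e\in V$ for $x\in A$. We construct $z_n\in e^{-1}+XK[X]$, with $z_{n+1}\equiv z_n\pmod{X^n}$, such that $z_nA\sub R+X^nK[[X]]$.

Start with $z_1=e^{-1}$. Given $z_n$, let $b(x)=[X^n](z_nx)$. If $a(x)=0$, then $x\in XA$, and so $b(x)\in V$. Hence $a(x)=ra(x')$ with $r\in V$ implies $b(x)-rb(x')\in V$. The cosets
$$-b(x)/a(x)+a(x)^{-1}V\qquad(x\in A,\ a(x)\ne0)$$
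therefore form a chain, and each contains a translate of $V$. The chain has a cofinal sequence, so it has a common point $s$. Then $b(x)+sa(x)\in V$ for all $x\in A$, and we take $z_{n+1}=z_n+se^{-1}X^n$.

Let $z=\lim z_n$. Then $zA$ is a divisorial ideal of $R$, and the values of its constant terms $a(x)$ have infimum $0$. Any $y\in(zA)^{-1}$ lies in $K[[X]]$. If $y_k$ were its first coefficient outside $V$, we would have $y_ka(x)\in V$ for all $x\in A$, which is impossible. Thus $zA=R$, and $A$ is principal.

Conversely, suppose that all divisorial ideals of $R$ are principal. For real $r>0$, the ideal $I=\{a:\nu(a)\ge r\}$ of $V$ is divisorial. So $I[[X]]$ is principal, hence so is $I$, and $r$ is a value. The value group is therefore $\mb R$.

Suppose that a descending sequence $s_n+a_nV$ with $\bigcap a_nV\neq0$ has no common point. After scaling and passing to a subsequence, we may assume that
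$$\nu(a_n)<0,\qquad \sum_n n|\nu(a_n)|<\infty,\qquad s_n\notin s_{n+1}+a_{n+1}V.$$
The elements $c_n=s_{n+1}-s_n$ then satisfy $\nu(a_n)\le\nu(c_n)<0$. For $k\ge1$ choose $d_k\in V$ of value $\varepsilon_k=\sum_{n>k}n|\nu(c_n)|$, and set
$$p_k=\prod_{n\le k}(c_n^{-1}-X),\qquad f_k=p_k\,d_k\prod_{n>k}(1-c_n^nX^n).$$
These series lie in $R$, and $p_k\mid p_{k+1}\mid f_{k+1}\mid f_k$ in $R$. If $h$ generates $(\sum_k f_kR)_v$, then $p_k\mid h\mid f_k$ for all $k$. So the constant term of $f_k/h\in R$ has value at most $\varepsilon_k$.

For a series $q$ with $q(0)\neq0$ put $\theta(q)=([X]q)/q(0)$. The map $\theta$ takes products to sums, and $\theta(f_k)=s_1-s_{k+1}$. With $s=s_1-\theta(h)$ we obtain
$$\nu(s-s_{k+1})=\nu(\theta(f_k/h))\ge-\varepsilon_k .$$
Given $n$, choose $k\ge n$ with $\varepsilon_k\le|\nu(a_n)|$. Then $s\in s_{k+1}+a_nV=s_n+a_nV$. So $s$ lies in all the cosets, a contradiction.
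\end{proof}

In particular, a power series ring can be a GCD domain without being a UFD.

\end{document}
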